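\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remarks}{Remarks}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\HM}{\mathrm{HM}}
\newcommand{\HCM}{\mathrm{HCM}}
\newcommand{\GGC}{\mathrm{GGC}}
\newcommand{\EGGC}{\mathrm{EGGC}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Nonlinear scale mixtures that are generalized gamma convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k>0$ and let $X\ge0$ be a random variable whose product with an independent Gamma$(k)$ variable is a generalized gamma convolution ($\GGC$). Every $X$ with a hyperbolically monotone density of order $k$ ($\HM_k$) has this property. Let $h(x)=x^{q_0}\prod_j(x+c_j)^{q_j}$, with $q_0\ge1$ and $c_j,q_j>0$, have total degree $q$. We prove that $Y\cdot h(X)$ is a $\GGC$ for every independent $\GGC$ variable $Y$ with left-extremity $0$ and Thorin mass at most $k/q$. The bound $k/q$ is best possible for each $h$, and there is a version for two-sided $Y$. The theorems of Behme and Bondesson and of Sj\"odin belong to the case $h(x)=x$, and the closure of the $\GGC$ class under powers is a limit case. We also determine all $Y\ge0$ whose product with every $\HM_k$ variable is a $\GGC$.
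\end{abstract}

\section{Introduction}\label{secintro}

Thorin \cite{T77} introduced the generalized gamma convolutions ($\GGC$s), the weak limits of sums of independent gamma random variables (rvs), as a tool for proving infinite divisibility. If differences are allowed too, one gets the extended class $\EGGC$ \cite{T78}. The standard reference for both classes is Bondesson \cite{B92}.

Behme and Bondesson \cite{BB} proved, for integers $k$, that a Gamma$(k)$ variable multiplied or divided by an independent rv $X$ with an $\HM_k$ density is a $\GGC$. The case $k=1$ is due to Roynette et al.\ \cite{RVY}. Sj\"odin \cite{S21} allowed all real $k>0$ and replaced the gamma variable by any $\GGC$ with left-extremity $0$ and Thorin mass at most $k$. Recently Mergny \cite{M} showed that means of Dirichlet processes with a given total mass are closed under independent sums and products. In the present setting this lets one assume of $X$ only that its product with a Gamma$(k)$ variable is a $\GGC$. An earlier analytic counterpart is the convolution theorem of Ruscheweyh and Salinas \cite{RS} for universally prestarlike functions.

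A second line of work concerns results in which no order $k$ appears. Bondesson \cite{B15} proved that products of independent $\GGC$s are $\GGC$s. He conjectured the same for powers $X^q$, $q\ge1$, and Wang and Yin \cite{WY} have presented a proof based on an evolution of the Thorin measure; see also Sj\"odin \cite{S26}. He also asked whether a $\GGC$ times an $\EGGC$ is an $\EGGC$. Kloster \cite{K} confirmed this when the positive factor has a hyperbolically completely monotone density.

The results of finite order just mentioned are linear in $X$. We show that $X$ may be replaced by $h(X)$ for a large class of functions $h$, and that the exact price is to divide $k$ by the degree of $h$. The results of the second line follow as $k\to\infty$, together with new ones. For instance, a polynomial with positive leading coefficient and only real nonpositive zeros maps $\GGC$s to $\GGC$s.

Section~\ref{secback} collects the facts that we use. Section~\ref{secmain} contains the main theorem, a theorem on its sharpness, and their proofs. Section~\ref{secappl} gives applications, among them a condition on the density of $X$ that reaches beyond $\HM_k$. Some questions are raised in Section~\ref{secfinal}.

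\section{Background}\label{secback}

We write $\Gamma_k$ for a standard Gamma$(k)$ rv, $B_{a,b}$ for a Beta$(a,b)$ rv, $\HH$ for the open upper half-plane, and $|\mu|$ for the total mass of a measure $\mu$. Different rvs in a product or a sum are independent unless otherwise stated. LT stands for Laplace transform.

\subsection{Hyperbolic monotonicity}

\begin{definition}
Let $k>0$. A function $f\ge0$ on $(0,\infty)$ is $\HM_k$ if for each $u>0$ there are $c_u\ge0$ and a nonnegative measure $\mu_u$ such that
\[
f(uv)f(u/v)=c_u+\int_{(w,\infty)}(\lambda-w)^{k-1}\mu_u(d\lambda),\qquad w=v+v^{-1},\ v>0 .
\]
It is $\HCM$ if it is $\HM_k$ for all $k$. We write $X\sim\HM_k$ if $X$ has an $\HM_k$ density.
\end{definition}

Clearly $X\sim\HM_k$ implies $1/X\sim\HM_k$. Also $X\sim\HM_1$ if and only if $\log X$ has a logconcave density; see \cite{BB}.

\begin{example}\label{exbeta}
For the density of $B_{a,k}$, the product $f(uv)f(u/v)$ vanishes if $u\ge1$ and is proportional to $(u+u^{-1}-w)_+^{k-1}$ if $u<1$. So $B_{a,k}\sim\HM_k$ for all $a>0$.
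\end{example}

\subsection{Generalized gamma convolutions}

\begin{definition}
A $\GGC$ is a law on $[0,\infty)$ with LT
\[
\phi(s)=\exp\Big(-a_0s-\int_{(0,\infty)}\log(1+s/t)\,U(dt)\Big),
\]
where $a_0\ge0$ and the Thorin measure $U$ is nonnegative. It belongs to $\GGC(k)$ if $a_0=0$ and $|U|\le k$. The class $\EGGC$ is the weak closure of the laws of finite sums $\sum t_j\Gamma_{k_j}$ with real $t_j$. Requiring $\sum k_j\le k$ gives the class $\EGGC(k)$.
\end{definition}

Discretizing $U$ shows that $\GGC(k)\subset\EGGC(k)$. The $\GGC$ class is weakly closed, and it consists of the $\EGGC$s carried by $[0,\infty)$ (\cite[Chapters 3 and 7]{B92}, \cite[Section 2]{K}).

\begin{proposition}\label{propknown}
\begin{enumerate}
\item[(a)] {\rm\cite[Theorem 3.1.2]{B92}} An rv $V\ge0$ is a $\GGC$ if and only if $\varphi(w)=Ee^{wV}$, $w<0$, has a zero-free analytic extension to $\CC\setminus[0,\infty)$ with $\im(\varphi'/\varphi)\ge0$ on $\HH$.
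\item[(b)] {\rm\cite[Theorem 4.1.1]{B92}, \cite{JRY}} Every law in $\GGC(k)$ is the law of $\Gamma_kM$ for some rv $M\ge0$.
\item[(c)] {\rm\cite[Theorem 1]{B15}} A product of two independent $\GGC$s is a $\GGC$.
\item[(d)] {\rm\cite[Theorem 1]{BB}, \cite[Theorem 1]{S21}} If $X\sim\HM_k$, then $\Gamma_kX\sim\GGC$.
\end{enumerate}
\end{proposition}

The following class was proposed for study in \cite[Section 5]{BB}.

\begin{definition}
$\cH_k$ is the class of laws of rvs $X\ge0$ such that $\Gamma_kX\sim\GGC$.
\end{definition}

Thus $\HM_k\subset\cH_k$ and $\GGC\subset\cH_k$. Since $\Gamma_k/k\to1$, we get $\bigcap_k\cH_k=\GGC$. The class $\cH_k$ is scale invariant. If $X_n\sim\cH_{k_n}$, $k_n\to k>0$ and $X_n\to X$ in law, then $X\sim\cH_k$.

Let $(D_1,\dots,D_n)$ be a Dirichlet vector with parameters $a_i>0$, $\sum a_i=k$. Then $\Gamma_k\sum x_iD_i$ has the law of $\sum x_i\Gamma_{a_i}$. Taking LTs and continuing analytically gives
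\begin{equation}\label{eqdir}
E\Big(\sum A_iD_i\Big)^{-k}=\prod A_i^{-a_i},\qquad\re A_i>0 .
\end{equation}
We call $X=\sum x_iD_i$ \emph{$k$-simple} if all $x_i>0$. Such an $X$ belongs to $\cH_k$. The next two lemmas are standard; the second says that $\cH_k$ consists of Dirichlet means (cf.\ \cite{JRY}).

\begin{lemma}\label{lemmass}
If $V\sim\GGC$ and $P(V\le x)\ge cx^a$ for some $a,c>0$ and all small $x$, then $V\sim\GGC(a)$.
\end{lemma}

\begin{proof}
For large $s$ we have $\phi(s)\ge e^{-1}P(V\le1/s)\ge e^{-1}cs^{-a}$. Take logarithms, divide by $\log s$ and use Fatou's lemma. This gives $a_0=0$ and $|U|\le a$.
\end{proof}

\begin{lemma}\label{lemsimple}
If $X\sim\cH_k$, there is a measure $\alpha$ on $[0,\infty)$ with $|\alpha|=k$ and
\begin{equation}\label{eqalpha}
E(1+sX)^{-k}=\exp\Big(-\int\log(1+sx)\,\alpha(dx)\Big),\qquad s\ge0 .
\end{equation}
Moreover, $X$ is a weak limit of $k$-simple rvs.
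\end{lemma}

\begin{proof}
Choose $m$ with $P(X\le m)>0$. As $P(\Gamma_kX\le x)\ge P(X\le m)P(\Gamma_k\le x/m)$, Lemma~\ref{lemmass} gives $\Gamma_kX\sim\GGC(k)$. Let $\alpha$ be the image of $U$ under $t\mapsto1/t$, with the missing mass put at $0$.

Now push $\alpha$ forward by maps $r_n$ that take finitely many positive values and satisfy $r_n(x)\to x$, $r_n(x)\le x+1$. The resulting measures belong to $k$-simple rvs $X_n$, and $\Gamma_kX_n\to\Gamma_kX$ in law by dominated convergence. Hence $(X_n)$ is tight. Every limit point has the law of $X$, since $E\Gamma_k^{it}\ne0$ for real $t$.
\end{proof}

\subsection{Pick functions and prestarlike functions}

We use two classical representations for an analytic function $N$ on $\HH$ with $\im N\ge0$; see \cite[Chapter 3]{A} and \cite[Theorem 6.2]{SSV}.
\begin{enumerate}
\item[(P1)] If $m=\limsup_{t\to\infty}t|N(it)|<\infty$, then $N(y)=\int_\RR(z-y)^{-1}\kappa(dz)$ with $\kappa\ge0$ and $|\kappa|=m$.
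\item[(P2)] If $N$ continues analytically to $(0,\infty)$ and is nonnegative and bounded there, then $N(x)=\int_{[0,\infty)}x(x+c)^{-1}\nu(dc)$ with $\nu\ge0$ and $|\nu|=N(\infty)$.
\end{enumerate}

For $\beta<1$, let $S^*(\beta)$ be the class of analytic functions $g(\zeta)=\zeta+\cdots$ on the unit disc that have no other zero than $0$ and satisfy $\re(\zeta g'/g)>\beta$. Let $*$ denote the coefficientwise product of power series. The next result is Ruscheweyh's theorem on prestarlike functions (\cite{R77}; \cite[Chapter 2, in particular Theorem 2.4]{R82}).

\begin{proposition}\label{proprus}
Let $k>0$, and let $p$ be analytic on the unit disc. Suppose that $p*\zeta(1-\zeta)^{-k}$ and $g$ belong to $S^*(1-k/2)$. Then $p*g\in S^*(1-k/2)$. Moreover, for each analytic $\Psi$ on the disc, $(p*(\Psi g))/(p*g)$ takes its values in the closed convex hull of the range of $\Psi$.
\end{proposition}

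\section{Main result}\label{secmain}

The results are stated and discussed in Section~\ref{secform}. The proofs are in Sections~\ref{secproof} and~\ref{secsharp}.

\subsection{Statement and comments}\label{secform}

\begin{definition}
A function $h$ on $[0,\infty)$ is \emph{admissible of degree $q$} if $h(0)=0$ and
\begin{equation}\label{eqh}
h(x)=Cx\exp\Big(\int_{[0,\infty)}\log\frac{x+c}{1+c}\,\sigma(dc)\Big),\qquad x>0,
\end{equation}
where $C>0$ and $\sigma$ is a nonnegative measure with $|\sigma|=q-1<\infty$.
\end{definition}

The basic examples are $x^{q_0}\prod_{j\ge1}(x+c_j)^{q_j}$ with $q_0\ge1$ and $c_j,q_j>0$, of degree $\sum_{j\ge0}q_j$. In general $xh'(x)/h(x)$ tends to $q$ as $x\to\infty$.

\begin{theorem}\label{thmmain}
Let $k>0$, let $X\sim\cH_k$, and let $h$ be admissible of degree $q$. Then $h(X)\sim\cH_{k/q}$, and for $Y$ independent of $X$,
\begin{align*}
Y\sim\GGC(k/q)&\ \Longrightarrow\ Y\cdot h(X)\sim\GGC,\\
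Y\sim\EGGC(k/q)&\ \Longrightarrow\ Y\cdot h(X)\sim\EGGC(k/q).
\end{align*}
If $X\sim\HM_k$, these conclusions hold for both $h(X)$ and $h(1/X)$.
\end{theorem}

\begin{theorem}\label{thmsharp}
Let $k>0$.
\begin{enumerate}
\item[(a)] For each admissible $h$ of degree $q$ and each $l>k/q$ there is an $X\sim\cH_k$ such that $\Gamma_l\cdot h(X)$ is not a $\GGC$.
\item[(b)] An rv $Y\ge0$ satisfies $Y\cdot X\sim\GGC$ for all independent $X\sim\HM_k$ if and only if $Y\sim\GGC(k)$.
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item With $h(x)=x$, $X\sim\HM_k$ and $Y=\Gamma_k$, Theorem~\ref{thmmain} is the main theorem of \cite{BB}. With $Y\sim\GGC(k)$ it is Sj\"odin's extension. For general $X\sim\cH_k$, the case $h(x)=x$ is in substance the multiplicative closure in \cite{M,RS}, and we claim no novelty for it. We prove it below because the argument is needed for nonlinear $h$.

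\item The nonlinear case does not come from a closure property of $\HM_k$. Let $P(X>x)=1/x$ for $x>1$, so that $X\sim\HM_1$. If $h$ is not a multiple of a power, then $\log h(e^y)$ is strictly convex. The tail function of $\log h(X)$ is then strictly logconvex on the support, so $h(X)$ is not $\HM_1$.

\item There is a gain even for pure powers. Since $\Gamma_{a+b}B_{a,b}$ has the law of $\Gamma_a$, we have $B_{a,b}\sim\cH_{a+b}$. Hence $\Gamma_lB_{a,b}^q\sim\GGC$ for $q\ge1$ and $l\le(a+b)/q$. The $\HM$ order of $B_{a,b}$ is only $b$, however large $a$ is.

\item Theorem~\ref{thmsharp}(b) identifies the class called $\mathcal G_k$ in \cite[Section 5]{BB}. The inclusion $\GGC(k)\subset\mathcal G_k$ is due to Sj\"odin \cite{S21}; the converse is what we add.
\end{enumerate}
\end{remarks}

When $X$ is a $\GGC$, the restrictions on degree and mass disappear.

\begin{corollary}\label{corggc}
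Let $X\sim\GGC$ and $Y\sim\EGGC$ be independent, let $q\ge1$, and let $\phi$ be the LT of a $\GGC$. Then $X^q/\phi(X)\sim\GGC$ and $Y\cdot X^q/\phi(X)\sim\EGGC$.
\end{corollary}

\begin{proof}
Suppose first that $\phi(s)=\prod(1+s/c_j)^{-q_j}$ is a finite product and $Y=\sum t_j\Gamma_{k_j}$ is a finite sum. Then $x^q/\phi(x)$ is admissible. Since $X\sim\cH_k$ for every $k$, Theorem~\ref{thmmain} applies with $k$ large. Taking limits in $\phi$ and $Y$ gives the second claim. The first is the case $Y=1$.
\end{proof}

For $\phi=1$ the first claim is the power theorem of \cite{WY}, which our proof does not use. For $\phi=1$ and $q=1$ the second claim answers Bondesson's question on $\EGGC$s; that case needs only the linear part of Theorem~\ref{thmmain}.

\subsection{Proof of the main theorem}\label{secproof}

The proof has three parts: $h(x)=x$, then $h(x)=x(x+c)^\varepsilon$, and finally general $h$, which is reached by composing many maps of the second kind. We begin with two lemmas that carry Proposition~\ref{proprus} over to the half-plane.

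Let $\cK_k$ be the class of zero-free analytic functions $K$ on $\HH$ such that
\[
\frac{K'(y)}{K(y)}=\int\frac{\kappa(dz)}{z-y}
\]
for a nonnegative measure $\kappa$ on $\{\im z\le0\}$ with $|\kappa|\le k$.

\begin{lemma}\label{lemhull}
Let $W=\sum w_iD_i$, where $w_i\in\HH$ and $(D_i)$ is a Dirichlet vector whose parameters $a_i$ have sum $k$. Let $K\in\cK_k$ and let $\psi$ be analytic on $\HH$. Then $EK(W)\ne0$, and $E[\psi(W)K(W)]/EK(W)$ lies in the closed convex hull of $\psi(\HH)$.
\end{lemma}

\begin{proof}
Map $\HH$ onto the unit disc by $\xi(y)=(y-i)/(y+i)$. For $\im z\le0$ put $\omega_z=(z+i)/(z-i)$, so that $|\omega_z|\le1$. From $z-y=(z-i)(1-\omega_z\xi)/(1-\xi)$ we get $K(y)=K(i)(1-\xi)^kg_0(\xi)$, where
\[
g_0(\xi)=(1-\xi)^{|\kappa|-k}\exp\Big(-\int\log(1-\omega_z\xi)\,\kappa(dz)\Big).
\]
Since $\re(u/(1-u))>-1/2$ for $|u|<1$, the function $g(\zeta)=\zeta g_0(\zeta)$ belongs to $S^*(1-k/2)$.

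Put $\Xi=\xi(W)$ and $\xi_i=\xi(w_i)$, and choose $r$ with $\sup|\Xi|<r<1$. The quotient
\[
\frac{1-\zeta\,\Xi}{1-\Xi}=\frac{W+i-\zeta(W-i)}{2i}
\]
is affine in $W$ and has positive real part for small $\zeta$. For such $\zeta$, \eqref{eqdir} gives
\[
E\big[(1-\Xi)^k(1-\zeta\,\Xi)^{-k}\big]=C_0\prod(1-\zeta\xi_i)^{-a_i},\qquad C_0=\prod(1-\xi_i)^{a_i}\ne0 .
\]
Define $p(\zeta)=C_0^{-1}E[(1-\Xi)^k\zeta/(1-\zeta\,\Xi/r)]$. For each analytic $\chi$ on the disc,
\[
(p*\zeta\chi)(\zeta)=C_0^{-1}\zeta\,E\big[(1-\Xi)^k\chi(\zeta\,\Xi/r)\big].
\]
In particular $p*\zeta(1-\zeta)^{-k}=\zeta\prod(1-\zeta\xi_i/r)^{-a_i}$, which is in $S^*(1-k/2)$. Apply Proposition~\ref{proprus} with $\Psi=\psi\circ\xi^{-1}$ and evaluate at $\zeta=r$.
\end{proof}

\begin{lemma}\label{lemswap}
Let $X$ be $k$-simple and let $K\in\cK_k$ with $\kappa$ carried by $\RR$. Then $F(\tau)=EK(\tau X)$ is zero-free on $\HH$ and $\im(F'/F)\ge0$ there. Also $|F'(it)/F(it)|\le k/t$ for $t>0$.
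\end{lemma}

\begin{proof}
Lemma~\ref{lemhull} with $W=\tau X$ shows that $F(\tau)\ne0$. Approximate $\kappa$ weakly by measures with finitely many atoms in $\RR\setminus\{0\}$, keeping $|\kappa|$ and $K(i)$ fixed. Then $K$, and hence $F$, is approximated locally uniformly. So for the inequalities we may assume $K(y)=\prod(1-t_jy)^{-k_j}$ with real $t_j$. Adding a factor with $t_j=0$, we may also assume $\sum k_j=k$.

Write $X=\sum x_iD_i$, with parameters $a_i$. Let $M=\sum t_jD_j'$, where $(D_j')$ is an independent Dirichlet vector with parameters $k_j$. Use \eqref{eqdir} once in $M$ and once in $X$, first for small $\tau$ and then by continuation. This gives
\[
F(\tau)=E(1-\tau MX)^{-k}=EL(M),\qquad L(m)=\prod(1-\tau x_im)^{-a_i}.
\]
Therefore
\[
\frac{F'(\tau)}{F(\tau)}=\sum a_i\frac{E[\psi_i(M)L(M)]}{EL(M)},\qquad\psi_i(m)=\frac{x_im}{1-\tau x_im}.
\]
The points $1/(\tau x_i)$ lie strictly below the real axis. So $L\in\cK_k$, and $L$ and $\psi_i$ are continuous up to $\RR$. For $m\in\HH$, the number $1/\psi_i(m)=(x_im)^{-1}-\tau$ has imaginary part less than $-\im\tau$. Hence $\psi_i(m)\in\HH$ and $|\psi_i(m)|\le1/\im\tau$. Apply Lemma~\ref{lemhull} to $W=M+i\delta$ and let $\delta\downarrow0$.
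\end{proof}

\medskip\noindent
\emph{Proof of Theorem~\ref{thmmain}, $h(x)=x$.}
By Lemma~\ref{lemsimple} and weak closure, we may assume that $X$ is $k$-simple and $Y=\sum t_j\Gamma_{k_j}$ with $\sum k_j\le k$. For $K(y)=\prod(1-t_jy)^{-k_j}$ and $t>0$ we have $Ee^{itYX}=F(it)$. By Lemma~\ref{lemswap} and (P1),
\[
F'(\tau)/F(\tau)=\int_\RR(z-\tau)^{-1}\kappa_1(dz),\qquad|\kappa_1|\le k .
\]
Near $0$ the function $F$ is analytic and real on the real axis, and $F(0)=1$. So $\kappa_1$ has no mass near $0$, and $F(it)=\exp(-\int\log(1-it/z)\,\kappa_1(dz))$. Discretizing $\kappa_1$ shows that $YX\sim\EGGC(k)$. If $Y\ge0$, this law is a $\GGC$. \hfill$\Box$

\medskip
The choice $Y=\Gamma_l$ shows that $\cH_k\subset\cH_l$ for $l\le k$. For the rest of the theorem it is now enough to prove $h(X)\sim\cH_{k/q}$, since the linear case can then be applied to $h(X)$.

\medskip\noindent
\emph{Proof of Theorem~\ref{thmmain}, $h(x)=x(x+c)^\varepsilon$ with $c>0$ and $0<\varepsilon\le1$.}
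We may assume that $X$ is $k$-simple. Put $q=1+\varepsilon$, $l=k/q$ and
\[
\varphi(w)=E(1-wh(X))^{-l},\qquad w\in\CC\setminus[0,\infty).
\]
This is the moment generating function of $\Gamma_lh(X)$. We verify the condition in Proposition~\ref{propknown}(a).

The idea is to split $qh$ as $xh'+b$, where $b=qh-xh'$, and to treat the two terms by different lemmas. We have
\begin{align*}
h'&=(x+c)^{\varepsilon-1}(qx+c),& h/h'&=x(x+c)/(qx+c),\\
b&=\varepsilon c\,x(x+c)^{\varepsilon-1},& h/b&=(x+c)/(\varepsilon c).
\end{align*}
For $x\in\HH$ we have $0<\arg(x+c)<\arg(qx+c)<\arg x$. Hence each of these four functions has its argument between $0$ and $\arg x$. By conjugation this holds on all of $\CC\setminus(-\infty,0]$.

Fix $w=|w|e^{i\theta}$ with $0<\theta<\pi$, and put $\eta=e^{i\theta/2}$. The half-plane $\Omega=\{x:\eta x\in\HH\}$ contains $(0,\infty)$ and avoids $(-\infty,0]$. So all four functions map $\Omega$ into itself. For $f=h'$ or $f=b$, and $x\in\Omega$, the number
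\[
\frac{\eta\,(1-wh(x))}{wf(x)}=\frac1{|w|\,\eta f(x)}-\eta\,\frac{h(x)}{f(x)}
\]
therefore has negative imaginary part. Thus $1-wh$ has no zero in $\Omega$, and
\begin{equation}\label{eqpick}
\eta^{-1}\frac{wf(x)}{1-wh(x)}\in\HH,\qquad x\in\Omega,\quad f\in\{h',b\}.
\end{equation}

Define $K(y)=(1-wh(y/\eta))^{-l}$ on $\HH$, using the analytic branch that is principal for $y/\eta>0$. By \eqref{eqpick} with $f=h'$, the function $K'/K$ maps $\HH$ into $\HH$. Moreover $yK'(y)/K(y)\to-lq=-k$ as $y\to\infty$ along the imaginary axis. By (P1), $K\in\cK_k$ with $\kappa$ carried by $\RR$. Lemma~\ref{lemhull} now gives $\varphi(w)=EK(\eta X)\ne0$.

Write $\langle Z\rangle=E[ZK(\eta X)]/EK(\eta X)$. Lemma~\ref{lemswap} at $\tau=\eta$ gives the first of the inequalities
\[
\im\Big\langle\eta^{-1}\frac{wXh'(X)}{1-wh(X)}\Big\rangle\ge0,\qquad
\im\Big\langle\eta^{-1}\frac{wb(X)}{1-wh(X)}\Big\rangle\ge0 .
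\]
The second follows from Lemma~\ref{lemhull} with $W=\eta X$ and \eqref{eqpick} with $f=b$. Add the two and note that $\varphi'(w)/\varphi(w)=l\langle h(X)/(1-wh(X))\rangle$. Since $\eta^{-1}w$ is a positive multiple of $w^{1/2}$, we obtain
\[
\im R(w)\ge0\quad\text{on }\HH,\qquad\text{where }R(w)=w^{1/2}\varphi'(w)/\varphi(w).
\]

It remains to remove the factor $w^{1/2}$. On $(-\infty,0)$ both $\varphi$ and $\varphi'$ are positive, so the boundary values of $R$ there lie on the positive imaginary axis. In particular $\im R>0$ on $\HH$. Thus
\[
u(w)=\arg R(w)-\tfrac12\arg w,\qquad0<\arg R<\pi,
\]
is a bounded harmonic branch of $\arg(\varphi'/\varphi)$. It tends to $0$ at the points of $(-\infty,0)$. At the points of $(0,\infty)$ all its limit values lie in $[0,\pi]$. The maximum principle for bounded harmonic functions, with $0$ and $\infty$ as exceptional points, gives $0\le u\le\pi$. So $\im(\varphi'/\varphi)\ge0$ on $\HH$. By conjugation $\varphi$ is zero-free on the whole slit plane, and hence $\Gamma_lh(X)\sim\GGC$. \hfill$\Box$

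\medskip
For general $h$ we pass to logarithms. For $c\ge0$ and a finite nonnegative measure $\sigma$ on $[0,\infty)$, put
\[
\ell_c(y)=\log\frac{e^y+c}{1+c},\qquad T_\sigma(y)=y+\int\ell_c(y)\,\sigma(dc).
\]
Then \eqref{eqh} reads $h(x)=C\exp T_\sigma(\log x)$. Note that $\ell_c(0)=0$ and $0\le\ell_c'\le1$. Also $\ell_c(y)$ is monotone in $c$ and lies between $0$ and $y$. The next lemma shows that the inverse of $T_\sigma$ has the same form with the opposite sign.

\begin{lemma}\label{leminv}
Let $\sigma$ have finite support and $|\sigma|=m$. Then $T_\sigma^{-1}(y)=y-\int\ell_c(y)\,\nu(dc)$ on $\RR$, for a nonnegative measure $\nu$ with $|\nu|=m/(1+m)$.
\end{lemma}

\begin{proof}
If $\sigma$ is carried by $\{0\}$, then $T=T_\sigma$ is linear and the claim is clear. Otherwise extend $T$ analytically to $|\im\zeta|<\pi$, and let $S=\{0<\im\zeta<\pi\}$. We have $T'(\zeta)=P(e^\zeta)$, where $P(x)=1+\int x(x+c)^{-1}\sigma(dc)$ maps $\HH$ into $\HH$. As $S$ is convex, every difference quotient of $T$ on $S$ lies in $\HH$. So $T$ is injective on $S$.

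We claim that $T(S)\supset S$. The set $T(S)\cap S$ is open, and it is nonempty because $T'>0$ on $\RR$. Suppose that $\zeta_n\in S$ and $T(\zeta_n)\to y\in S$. The $\zeta_n$ are bounded, since $|\re T(\zeta)|\to\infty$ as $|\re\zeta|\to\infty$. Since $\im\zeta_n\le\im T(\zeta_n)$, a limit point $\zeta$ has $0\le\im\zeta<\pi$, and so $T(\zeta)=y$. Then $\zeta$ is not real, and thus $\zeta\in S$. So $T(S)\cap S$ is also closed in $S$, which proves the claim.

Thus $T^{-1}:S\to S$ is analytic, and by injectivity it continues the real inverse. The function
\[
N(v)=1-(T^{-1})'(\log v)=1-1/P\big(\exp T^{-1}(\log v)\big)
\]
maps $\HH$ into $\HH$. On $(0,\infty)$ it is nonnegative and increases to $m/(1+m)$. By (P2), $1-(T^{-1})'(y)=\int\ell_c'(y)\,\nu(dc)$ with $|\nu|=m/(1+m)$. Integrate from $0$.
\end{proof}

\medskip\noindent
\emph{Proof of Theorem~\ref{thmmain}, general $h$.}
Say that a continuous map $T:\RR\to\RR$ has \emph{cost} $d$ if $\exp T(\log X)\sim\cH_{k/d}$ for every $k>0$ and every strictly positive $X\sim\cH_k$. A map of cost $d$ also has every larger cost, and costs multiply under composition. If $T_n\to T$ pointwise and $T_n$ has cost $d_n\to d$, then $T$ has cost $d$. By the previous part, $y+\varepsilon\ell_c(y)$ has cost $1+\varepsilon$ for $0<\varepsilon\le1$ and $c>0$, and hence also for $c=0$. In view of Lemma~\ref{lemsimple}, it suffices to show that $T_\sigma$ has cost $1+|\sigma|$. By approximation we may assume that $\sigma$ has finite support and $m=|\sigma|>0$.

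\smallskip
\emph{Step 1: small measures.} Let $\nu$ be any nonnegative measure on $[0,\infty)$ with mass $\delta\in(0,1]$. We construct a map $\widetilde T$ of cost $e^\delta$ such that
\begin{equation}\label{eqeuler}
|\widetilde T(y)|\le e^\delta|y|,\qquad|\widetilde T(y)-T_\nu(y)|\le3\delta^2|y| .
\end{equation}
Take $n\ge1/\delta$, and let $c_j$ be a $(j-\frac12)/n$-quantile of $\nu/\delta$ for $j=1,\dots,n$. By monotonicity in $c$,
\[
\Big|\int\ell_c(y)\,\nu(dc)-\frac\delta n\sum_j\ell_{c_j}(y)\Big|\le\frac\delta n|y|\le\delta^2|y| .
\]
Put $y_0=y$, $y_j=y_{j-1}+(\delta/n)\ell_{c_j}(y_{j-1})$ and $\widetilde T(y)=y_n$. This map has cost $(1+\delta/n)^n\le e^\delta$. By induction $|y_j-y|\le((1+\delta/n)^j-1)|y|\le(e^\delta-1)|y|\le2\delta|y|$. Since each $\ell_c$ is $1$-Lipschitz, $y_n$ differs from $y+(\delta/n)\sum_j\ell_{c_j}(y)$ by at most $2\delta^2|y|$. This proves \eqref{eqeuler}.

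\smallskip
\emph{Step 2: an exact factorization.} Fix an integer $N\ge m$. Then $T_\sigma=S_N\circ\dots\circ S_1$, where $S_j=T_{j\sigma/N}\circ T_{(j-1)\sigma/N}^{-1}$. Clearly $S_1=T_{\sigma/N}$. For $j\ge2$ put $t=(j-1)/N$. Since
\[
T_{j\sigma/N}(z)=T_{t\sigma}(z)+\frac{T_{t\sigma}(z)-z}{Nt},
\]
we have $S_j(y)=y+(y-T_{t\sigma}^{-1}(y))/(Nt)$. Lemma~\ref{leminv} now shows that, for every $j$, we have $S_j=T_{\nu_j}$ for a nonnegative measure $\nu_j$ of mass
\[
\delta_j=\frac{m}{N+(j-1)m}\le\frac mN\le1 .
\]

\smallskip
\emph{Step 3: the limit.} Replace each $S_j$ by the map $\widetilde S_j$ from Step 1. The composition $\widetilde S_N\circ\dots\circ\widetilde S_1$ has cost $\exp\sum_j\delta_j$, and as $N\to\infty$,
\[
\sum_j\delta_j\to\int_0^1\frac{m\,dt}{1+tm}=\log(1+m).
\]
Each $S_j$ has Lipschitz constant at most $1+\delta_j$, and $\sum_j\delta_j\le m$. Changing one factor at a time and using \eqref{eqeuler}, we get
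\[
|\widetilde S_N\circ\dots\circ\widetilde S_1(y)-T_\sigma(y)|\le3e^{m}|y|\sum_j\delta_j^2\le3e^{m}m^2|y|/N\to0 .
\]
Hence $T_\sigma$ has cost $1+m=q$. The last sentence of the theorem follows from Proposition~\ref{propknown}(d), applied to $X$ and to $1/X$. \hfill$\Box$

\subsection{Proof of sharpness}\label{secsharp}

\noindent\emph{Proof of Theorem~\ref{thmsharp}(a).}
Suppose that $\Gamma_lh(X)\sim\GGC$ for all $X\sim\cH_k$. As $h(\lambda x)/h(\lambda)\to x^q$ when $\lambda\to\infty$, the same is true with $x^q$ in place of $h$. Take $W=B_{a,b}^q$ with $a+b=k$. Then $\Gamma_lW\sim\GGC$, and Lemma~\ref{lemmass} gives $\Gamma_lW\sim\GGC(a/q)$.

Since $W\le1$, the function $\varphi(t)=E(1-tW)^{-l}$ is analytic and positive for $t<1$. So the Thorin measure is carried by $[1,\infty)$, and $\varphi(t)\le(1-t)^{-a/q}$ for $0<t<1$. On the other hand, $1-tW\le2(1-t)$ when $W\ge t$. Hence, for some $c>0$ and $t$ near $1$,
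\[
\varphi(t)\ge(2(1-t))^{-l}P(W\ge t)\ge c(1-t)^{b-l}.
\]
It follows that $l\le b+a/q$. Letting $b\downarrow0$ gives $l\le k/q$. \hfill$\Box$

\medskip\noindent\emph{Proof of Theorem~\ref{thmsharp}(b).}
Sufficiency is contained in Theorem~\ref{thmmain}. Conversely, by Example~\ref{exbeta} the assumption gives $YB_{a,k}\sim\GGC$ for all $a>0$. Letting $a\to\infty$ shows that $Y\sim\GGC$. Hence either $Y=0$, and we are done, or $Y>0$ almost surely.

By Lemma~\ref{lemmass}, $YB_{a,k}\sim\GGC(a)$. So by Proposition~\ref{propknown}(b) there is an rv $M>0$ with
\[
Y\cdot B_{a,k}\overset d=\Gamma_a\cdot M\overset d=B_{a,k}\cdot\Gamma_{a+k}\cdot M .
\]
The function $EB_{a,k}^{it}$ is a ratio of gamma functions and has no real zero $t$. We may therefore cancel $B_{a,k}$ and obtain $Y\overset d=\Gamma_{a+k}M$. Lemma~\ref{lemmass} now gives $Y\sim\GGC(a+k)$. Let $a\downarrow0$. \hfill$\Box$

\section{Applications}\label{secappl}

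\subsection{Polynomials and sums of powers}

In this subsection the same rv $X$ appears in every term of $h(X)$.

\begin{proposition}\label{proppoly}
Let $h$ be one of the following functions:
\begin{enumerate}
\item[(a)] a polynomial of degree $q\ge1$ with positive leading coefficient and only real nonpositive zeros;
\item[(b)] a finite sum $\sum b_jx^{q_j}$ with $b_j>0$, whose smallest and largest exponents $p$ and $q$ satisfy $1\le p\le q\le2p$.
\end{enumerate}
If $X\sim\cH_k$, then $h(X)\sim\cH_{k/q}$. If $X\sim\GGC$, then $h(X)\sim\GGC$.
\end{proposition}

\begin{proof}
(a) Let $-c$ be the largest zero. Adding $c$ to a $k$-simple rv leaves it $k$-simple, so $X+c\sim\cH_k$ by Lemma~\ref{lemsimple}. The function $h(x-c)$ is admissible of degree $q$.

(b) We have $X^p\sim\cH_{k/p}$. So it suffices to show that $g(x)=\sum b_jx^{r_j}$, with $r_j=q_j/p\in[1,2]$, is admissible of degree $q/p$. For $x\in\HH$ the terms of $g$ lie in a sector of opening less than $\pi$, so $g(x)\ne0$. Moreover,
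\[
\im\big(xg'(x)\overline{g(x)}\big)=\sum_{i<j}b_ib_j|x|^{r_i+r_j}(r_j-r_i)\sin\big((r_j-r_i)\arg x\big)\ge0 .
\]
On $(0,\infty)$ the function $xg'/g-1$ is nonnegative and bounded, with limit $q/p-1$. By (P2), $g$ has the form \eqref{eqh}.

The last claim follows from $\GGC=\bigcap_k\cH_k$.
\end{proof}

Some bound on $q/p$ is necessary in (b). Let $X=\Gamma_1$. As $q\to\infty$, the LT of $X+X^q$ tends to $E[e^{-sX};X<1]$ for $s>0$. Now the LTs of $\GGC$s are exactly the $\HCM$ functions with limit $1$ at $0$, and pointwise limits of $\HCM$ functions are $\HCM$ \cite[Chapter 5 and Theorem 6.1.1]{B92}. If $X+X^q$ were a $\GGC$ for arbitrarily large $q$, then $X$ conditioned on $X<1$ would be a $\GGC$. This is impossible for a bounded nondegenerate rv.

\subsection{Densities on a bounded interval}

The $\HM_k$ condition singles out the points $0$ and $\infty$. They can be moved to the endpoints of the support, which gives further explicit densities to which Theorem~\ref{thmmain} applies.

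\begin{proposition}\label{propmob}
Let $X$ have density $f$ on $(x_0,x_1)$, where $0\le x_0<x_1<\infty$, and put $x(y)=(x_0+x_1y)/(1+y)$. If $g(y)=(1+y)^{k-2}f(x(y))$ is $\HM_k$, then $X\sim\cH_k$.
\end{proposition}

\begin{proof}
For $\delta>0$ the function $g(y)e^{-\delta y}$ is integrable. It is also $\HM_k$. Indeed, the new factor multiplies $g(uv)g(u/v)$ by $e^{-\delta uw}$. Both $e^{-\delta uw}$ and $e^{-\delta uw}(\lambda-w)_+^{k-1}$ are positive mixtures of the functions $(\lambda'-w)_+^{k-1}$. For the first this is a gamma integral; for the second, expand $e^{\delta u(\lambda-w)}$ in powers and use beta integrals.

Let $V$ have density proportional to $g(y)e^{-\delta y}$. Then $V\sim\cH_k$; let $\alpha$ be its measure in \eqref{eqalpha}. Let $X_\delta$ be the image under $x(\cdot)$ of an rv with density proportional to $(1+y)^{-k}g(y)e^{-\delta y}$. Then $X_\delta\to X$ in law as $\delta\downarrow0$. With $r=(1+sx_1)/(1+sx_0)$ we have
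\[
(1+y)(1+sx(y))=(1+sx_0)(1+ry).
\]
Using this twice, and $|\alpha|=k$, we get
\[
E(1+sX_\delta)^{-k}=C(1+sx_0)^{-k}E(1+rV)^{-k}=C'\exp\Big(-\int\log(1+sx(y))\,\alpha(dy)\Big).
\]
Setting $s=0$ gives $C'=1$. So $X_\delta\sim\cH_k$, and the claim follows.
\end{proof}

\begin{example}
Let $X$ have density proportional to $x^{a-1}(1-x)^{b-1}e^{-c/x}$ on $(0,1)$, with $a,b>0$ and $c\ge0$. For $k=a+b$, the function $g$ is proportional to $y^{a-1}e^{-c/y}$, which is $\HCM$. Hence $Y\cdot h(X)\sim\GGC$ for every admissible $h$ of degree $q$ and every $Y\sim\GGC((a+b)/q)$.
\end{example}

\section{Final comments}\label{secfinal}

Theorem~\ref{thmsharp} shows that the constant $k/q$ is right, but the class of functions $h$ is not maximal. Compositions of admissible functions also map $\cH_k$ into some $\cH_l$, and they need not be admissible; $x^2+x^4$ is an example. A description of all functions that preserve the $\GGC$ class would be of interest. A concrete first question is the largest ratio $q/p$ for which Proposition~\ref{proppoly}(b) holds. We know only that it is finite and at least $2$.

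For $h(x)=x$, Theorem~\ref{thmsharp}(b) finds all nonnegative multipliers $Y$. For $q>1$, part (a) settles only which gamma variables are allowed. We do not know whether some $Y\ge0$ outside $\GGC(k/q)$ satisfies $Y\cdot X^q\sim\GGC$ for every $X\sim\cH_k$.

\end{document}
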